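\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\minihead}[1]{\subsubsection*{#1}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\halve}{\mathsf{halve}}
\newcommand{\test}{\mathsf{test}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Every finite-dimensional continuum\\ is a component of a self-similar set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Divide a cube into equal subcubes, keep some of them, and repeat the same
pattern forever.  We show that for every $n\geq 1$ there is a single pattern
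in $\R^{2n+1}$ such that the connected components of the resulting
self-similar set are, up to homeomorphism, exactly the continua of dimension
at most $n$.  In particular, one relative of the Menger sponge in $\R^3$ has
every curve as a component.  The Hausdorff dimension can be made arbitrarily
close to $n$, and both this and the number $2n+1$ are optimal.

It follows that a continuum is a component of the universal solution of a
finite equational system, in the sense of Leinster, if and only if it is
finite-dimensional.  We also obtain a mixing, locally maximal hyperbolic set
having every continuum of dimension at most $n$ as a component.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The recipe for the Menger sponge takes one line: cut a cube into $27$ equal
pieces, keep a certain $20$, and treat each of those in the same way.  Vary
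the number of pieces and the choice of which to keep, and the result is called
a \emph{fractal cube}.  There are only countably many fractal cubes, and each
is made of exact copies of itself.  One would expect their connected pieces to
be very special.

There is evidence for this.  A connected self-similar set is always locally
connected~\cite{Hata}, and in the plane, so is every component of a fractal
square~\cite{LRX}.  The Menger sponge does \emph{contain} a copy of every
one-dimensional continuum, but so does the solid cube; a subspace can be chosen
by hand.  A component cannot.  Once one of its points has been named, the
recipe determines the rest.

We will show that the expectation is wrong.  There is a fractal cube in $\R^3$
whose components include every one-dimensional continuum.  Among them are the
pseudo-arc, all the solenoids, all the dendrites, and all connected rational
Julia sets other than the sphere.  The same holds for $n$-dimensional continua
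in $\R^{2n+1}$.  Thus, the embedding theorem of Menger and N\"obeling remains
true when `subspace of Euclidean space' is replaced by `component of one fixed
self-similar set'.

The question comes from Leinster's theory of self-similarity~\cite{Lei}.
There a space is specified by a system of equations, each expressing one space
of a family as a gluing of others.  Leinster proves that every compact
metrizable space is realized by some infinite system, and asks what finite
systems can do.  Our theorem answers this completely at the level of
components: the only restriction is that the dimension be finite.  It does not
decide which spaces are \emph{themselves} finitely realizable.

Here is the idea.  The subcubes that we keep will form a thin neighbourhood of
an $n$-dimensional polyhedron.  In any small region, this polyhedron consists
of many disjoint sheets, and we label them by \emph{states}.  A connected set
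cannot jump between sheets.  So at each magnification it carries a
continuously varying state, which includes a vector of numbers.  The sheets
are wrinkled in such a way that their position, after one more magnification,
spells out the next vector up to an integer constant.  That constant is left
free, as is the choice of one of three instructions.  The sequence of these
choices is a \emph{program}.

Our three instructions load the current position into the vector, halve the
vector, and discard the points at which all of its entries are odd.  That is
enough to cut out any prescribed box.  Given a compactum $K$, we thread it
through the sheets one magnification at a time, while cutting out, box by box,
everything that is not $K$.

\paragraph*{Related work}
The closest earlier results are individual examples.  Luo, Rao and
Xiong~\cite{LRX} found a fractal cube in $\R^3$ with a Cantor comb as a
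component, and a self-similar set in $\R^3$ with a component that is not
path-connected.  Xiao~\cite{Xiao} disproved their conjecture on local
connectedness of components in the plane.  Drozdov and Tetenov~\cite{DT} found
a fractal cube with uncountably many components, none lying in a plane.  For
fractal squares, see also \cite{LR,CKLY}, and for other finite descriptions of
spaces, \cite{Bandt,KS}.

In dynamics, Jones~\cite{Jones} constructed hyperbolic basic sets with
complicated local topology.  Rempe~\cite{Rempe} constructed an entire function
whose Julia components, compactified at infinity, include every arc-like
continuum having a terminal point.  That is the nearest precedent for the form
of our theorem.

Several ingredients are borrowed.  Building an embedding by pushing into
skeleta and separating one pair of closed sets at a time is classical
dimension theory \cite{HW,Eng}.  The idea of a fixed rule passing information
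from scale to scale is familiar from hierarchical tilings~\cite{DRS}, although
we use no result about them.  The last section adapts the tiling spaces of
Anderson and Putnam~\cite{AP} and the solenoid embeddings of Smale and
Williams~\cite{Wil}.

\paragraph*{Notation and terminology}
A \demph{compactum} is a nonempty compact metrizable space, and a
\demph{continuum} is a connected compactum.  Maps are continuous, and $\dim$
means covering dimension.  A subset of a space is \demph{saturated} if it is
an intersection of sets that are both open and closed.  A saturated set is a
union of components, so a saturated continuum is a component.

We write $\T^j=\R^j/\Z^j$.  Euclidean spaces carry the maximum norm $|\cdot|$,
tori carry the quotient metric, and products carry the maximum metric.  All
these metrics are written $d$.

We use two standard facts.
\begin{description}
\item[Pushing] Let $K$ be a compactum with $\dim K\leq n$, and $h$ a map from
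$K$ to a finite simplicial complex.  There is a map $h'$ from $K$ to the
$n$-skeleton such that $h'(x)$ lies in every closed simplex containing $h(x)$.
(Clear the simplices of dimension greater than $n$ from the top down, using
the extension theorem for maps into spheres~\cite[Ch.~VI]{HW}.)
\item[General position] Every map from a finite simplicial complex of
dimension at most $n$ to $\T^{2n+1}$ can be uniformly approximated by
piecewise linear embeddings~\cite[Ch.~5]{RS}.
\end{description}

\section{Summary of results}
\label{sec:summary}

Given an integer $b\geq 2$ and a nonempty set
$D\subseteq\{0,\ldots,b-1\}^N$ of \demph{digits}, the corresponding
\demph{fractal cube} is
\[
F=\Bigl\{\,\sum_{k\geq 1} d_k b^{-k} : d_k\in D\Bigr\}\subseteq[0,1]^N .
\]
It satisfies $bF=D+F$.  Its Hausdorff dimension is $s=\log|D|/\log b$, and its
$s$-dimensional Hausdorff measure is finite~\cite{Hut}.

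\begin{thm}[Universal fractal cube]
\label{thm:main}
Let $n\geq 1$ and $\varepsilon>0$.  There is a fractal cube
$F\subseteq\R^{2n+1}$, of Hausdorff dimension less than $n+\varepsilon$, such
that:
\begin{enumerate}
\item every compactum of dimension at most $n$ is homeomorphic to a saturated
subset of $F$ lying in the open cube $(0,1)^{2n+1}$
\item the components of $F$ are, up to homeomorphism, exactly the continua of
dimension at most $n$.
\end{enumerate}
\end{thm}

Neither bound can be improved.  The $n$-skeleton of a $(2n+2)$-simplex does
not embed in $\R^{2n}$, by the van Kampen--Flores theorem.  And a fractal cube
of Hausdorff dimension at most $n$ has finite $n$-dimensional measure, whereas
every $n$-dimensional continuum has positive $n$-dimensional
measure~\cite[Ch.~VII]{HW}.  Such a cube therefore has only countably many
$n$-dimensional components, but there are uncountably many homeomorphism types
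to accommodate.

We construct $F$ in~\S\ref{sec:construction} and prove the theorem
in~\S\ref{sec:programs}.  In~\S\ref{sec:finite} we deduce a finite counterpart
of the Realizability Theorem~\cite[C.1]{Lei}.

\begin{thm}[Components of finitely realizable spaces]
\label{thm:finite}
A compactum is homeomorphic to a saturated subset of a finitely realizable
space if and only if it is finite-dimensional.  For each $n$, one finite
equational system serves for all compacta of dimension at most $n$.
\end{thm}

\begin{example}[Julia sets]
Leinster conjectured that the Julia set of every rational function is finitely
realizable~\cite[2.11]{Lei}.  A Julia set other than the sphere has empty
interior, hence dimension at most $1$.  So all of these Julia sets, locally
connected or not, are saturated subsets of a single finitely realizable space
in $\R^3$, and the connected ones are components of it.  This falls short of
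the conjecture in passing to a subspace, but the equations do not depend on
the function.
\end{example}

Finally (\S\ref{sec:hyperbolic}), the same phenomenon occurs in uniformly
hyperbolic dynamics.

\begin{thm}[Universal hyperbolic set]
\label{thm:hyperbolic}
For each $n\geq 1$ there is a $C^\infty$ diffeomorphism between open subsets
of a manifold, having a compact, topologically mixing, locally maximal
hyperbolic set whose components are, up to homeomorphism, exactly the continua
of dimension at most $n$.
\end{thm}

\section{Construction of the fractal cube}
\label{sec:construction}

Fix $n\geq 1$, and put $N=2n+1$ and $\eta=1/200$.  We choose, in order, a
code, an integer $m$, a polyhedron $Z$ with an embedding, and the base $b$.
No choice depends on a later one.

\minihead{A code}

A point of $\T^N$ has only $N$ coordinates.  But on $n$-dimensional spaces, a
small perturbation of those coordinates can record any number of others.

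\begin{lemma}[Coding]
\label{lemma:code}
There exist a compact set $C\subseteq\T^N$ containing $0$, a number
$r\in(0,1/4)$, and a map $\theta\colon U\to\T^{2N}$ on the open
$r$-neighbourhood $U$ of $C$, such that:
\begin{enumerate}
\item $d(\theta x,\theta x')<\eta$ whenever $x,x'\in U$ and $d(x,x')<r$
\item for any compactum $Z$ with $\dim Z\leq n$ and any maps
$\alpha\colon Z\to\T^N$ and $\beta\colon Z\to\T^{2N}$, there is a map
$q\colon Z\to C$ with $d(q,\alpha)<1/4$ and $d(\theta q,\beta)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $\T^N\times\T^{2N}$ with mesh less than $\eta$ and with $0$ as a
vertex.  Let $L$ be the $n$-skeleton.  By general position followed by a small
translation, there is an embedding $j\colon L\to\T^N$ within $2\eta$ of the
first projection, with $j(0)=0$.  Put $C=j(L)$, and let $\theta$ be $j^{-1}$
followed by the second projection.  A torus is an absolute neighbourhood
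retract, so $\theta$ extends to a compact neighbourhood of $C$.  Uniform
continuity gives an $r$ satisfying~(a).  For~(b), push $(\alpha,\beta)$ into
$L$ and compose with $j$.
\end{proof}

Fix such a code, and an integer $m\geq 4/r$.

\minihead{States}

Let
\[
W=(\R^N/m\Z^N)\times(\R^{2N}/2\Z^{2N})\times\{\load,\halve,\test\},
\]
the three \demph{instructions} being at distance $1$ from each other.  Define
$\pi\colon W\to\T^N$ by $\pi(x,u,s)=x \bmod 1$.

\begin{defn}
A \demph{state} is a point $(x,u,s)\in W$ such that $x/m\in U$ and
$u\equiv\theta(x/m)\pmod 1$.  It is \demph{central} if $d(x/m,C)\leq r/2$.  It
is \demph{forbidden} if $s=\test$ and every coordinate of $u$ is at distance
less than $1/3$ from an odd integer.
\end{defn}

Write $Y$ for the set of states, and $Y_0$ for the compact set of central
states that are not forbidden.  A state $y$ lies \demph{over} the point
$\pi(y)$.  Two observations follow at once from the definition and
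Lemma~\ref{lemma:code}(a).
\begin{description}
\item[Y1] Distinct states over the same point are at distance at least $1$.
\item[Y2] If $y$ is a central state and $d(v,\pi y)<3\eta$, then there is a
state over $v$ at distance less than $3\eta$ from $y$.
\end{description}

Next we say what the instructions do.  Let $g\colon\R\to\R$ take the value
$\lfloor p/2\rfloor$ on $[p-\frac13,p+\frac13]$ for each integer $p$, and
interpolate linearly between these intervals.  Then $g$ is nondecreasing and
$3$-Lipschitz, and $g(u+2)=g(u)+1$.  We apply $g$ to vectors coordinatewise.
Define $\psi\colon W\to\T^{2N}$ by
\[
\psi(x,u,s)=
\begin{cases}
(x,-x)\bmod 1&\text{if }s=\load,\\
g(u)\bmod 1&\text{otherwise.}
\end{cases}
\]
This map is also $3$-Lipschitz.

\minihead{The digits}

To each $a\in\{0,\ldots,b-1\}^N$ corresponds the closed \demph{grid cube}
$(a+[0,1]^N)/b$, which we regard as a subset of $\T^N$.  The following
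proposition lists everything that we will need to know about the digit set.

\begin{propn}[Choice of digits]
\label{propn:digits}
For every sufficiently large multiple $b$ of $m$, there exist a digit set $D$
and a map $\rho\colon V\to Y$, where $V\subseteq\T^N$ is the union of the grid
cubes of $D$, with the following properties.
\begin{enumerate}
\item For $v\in V$, the state $\rho(v)$ lies over $v$ and is within $3\eta$ of
$Y_0$.
\item For $v\in V$, the point $(b/m)v$ is within $r/2$ of $C$, and
\[
d\bigl(\theta((b/m)v),\,\psi\rho(v)\bigr)<1/8 .
\]
\item Let $K$ be a compactum with $\dim K\leq n$, let $\lambda\colon K\to Y_0$
be a map, and let $A,A'\subseteq K$ be disjoint closed sets.  Then there is a
map $\mu\colon K\to\T^N$ such that
\begin{itemize}
\item $d(\mu,\pi\lambda)<3\eta$
\item if $d(v,\mu x)\leq 1/b$ then $v\in V$ and $d(\rho v,\lambda x)<5\eta$
\item $d(\mu x,\mu x')>1/b$ for all $x\in A$ and $x'\in A'$.
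\end{itemize}
\item $|D|\leq cb^n$, where $c$ is independent of $b$.
\end{enumerate}
\end{propn}

\begin{proof}
Triangulate $W\times[0,1]$ with mesh less than $\eta$.  The simplices meeting
$Y_0\times[0,1]$, with their faces, form a subcomplex; let $Z$ be its
$n$-skeleton and $\omega\colon Z\to W$ the projection.  By general position,
choose a piecewise linear embedding $e\colon Z\to\T^N$ with
$d(e,\pi\omega)<\eta$.  Now let $b$ be a multiple of $m$ so large that
$m/b<\eta$ and
\begin{equation}
\label{eq:b}
d(ez,ez')\leq 3m/b\ \implies\ d(z,z')<\eta\qquad(z,z'\in Z).
\end{equation}

We wrinkle $e$ as follows.  Apply Lemma~\ref{lemma:code} with $\alpha=(b/m)e$
and $\beta=\psi\omega$, obtaining $q\colon Z\to C$.  Write $q=\alpha+\xi$,
where $\xi\colon Z\to\R^N$ is continuous and $|\xi|<1/4$, and put
$e'=e+(m/b)\xi$.  Then
\[
(b/m)e'=q,\qquad d(e',e)<m/4b .
\]
Let $D$ consist of the digits whose grid cubes are at distance at most $1/b$
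from $e'(Z)$.  Every $v\in V$ has a \demph{witness}: a point $z\in Z$ with
$d(v,e'z)\leq 2/b$.  Any witness satisfies $d(v,ez)\leq m/b$.  So $V$ lies in
the $m/b$-neighbourhood of the polyhedron $e(Z)$, which has dimension at most
$n$ and does not depend on $b$.  This proves~(d).

Given $v\in V$, choose a witness $z$ and a state $y\in Y_0$ with
$d(y,\omega z)<\eta$.  Then $d(v,\pi y)<3\eta$, so \textbf{Y2} provides a
state $\rho(v)$ over $v$ with $d(\rho v,y)<3\eta$.  In particular,
\begin{equation}
\label{eq:witness}
d(\rho v,\omega z)<4\eta .
\end{equation}
If $v,v'\in V$ and $d(v,v')\leq m/b$, then \eqref{eq:b} and~\eqref{eq:witness}
give $d(\rho v,\rho v')<9\eta$, whatever choices were made.  By \textbf{Y1},
it follows that $\rho(v)$ is independent of the choices.  It also follows that
$\rho$ is continuous: its values lie in a compact subset of $Y$, and if
$v_i\to v$ then any limit point of $\rho(v_i)$ is a state over $v$ within
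$9\eta$ of $\rho(v)$.  This proves~(a).

For~(b), the point $(b/m)v$ is within $2/m\leq r/2$ of $q(z)\in C$.  So
$\theta((b/m)v)$ is within $\eta$ of $\theta q(z)$, which is within $\eta$ of
$\psi\omega(z)$, which by~\eqref{eq:witness} is within $12\eta$ of
$\psi\rho(v)$.  And $14\eta<1/8$.

For~(c), choose $\chi\colon K\to[0,1]$ equal to $0$ on $A$ and $1$ on $A'$.
Push $(\lambda,\chi)$ into the $n$-skeleton, obtaining $h\colon K\to Z$ with
$d(\omega h,\lambda)<\eta$, and put $\mu=e'h$.  The first assertion is
immediate.  The second holds by the definition of $D$
and~\eqref{eq:witness}, since $h(x)$ is a witness for $v$.  For the third,
$W\times\{0\}$ and $W\times\{1\}$ are subcomplexes, so they contain $h(x)$ and
$h(x')$ respectively.  By~\eqref{eq:b}, $d(ehx,ehx')>3m/b$, and therefore
$d(\mu x,\mu x')>3m/b-m/2b>1/b$.
\end{proof}

Given $\varepsilon>0$, we now fix $b>1/\eta$, $D$ and $\rho$ as in the
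proposition, taking $b$ so large that
\begin{equation}
\label{eq:dim}
\log|D|/\log b<n+\min\{\varepsilon,1\}.
\end{equation}
Let $F$ be the resulting fractal cube.

\section{Programs}
\label{sec:programs}

In this section we show that each program selects a saturated subset of $F$,
and that every compactum of dimension at most $n$ is selected by some program.
Vectors are reduced modulo the appropriate lattice without comment.

\minihead{Running a program}

A \demph{program} is a sequence $(s_k,c_k)_{k\geq 0}$ of \demph{lines}, each
consisting of an instruction $s_k$ and a vector $c_k\in\Z^{2N}$.  Given a
program, we define compact sets $X_0\supseteq X_1\supseteq\cdots$ in $\R^N$
and maps $u_k\colon X_k\to\R^{2N}$, in such a way that
\[
\lambda_k(x)=(b^kx,\,u_k(x),\,s_k)
\]
is a central state for every $x\in X_k$.

Let $X_0=[0,1]^N$.  For $x\in X_0$, the point $x/m$ is within $r/2$ of
$0\in C$.  Let $u_0$ be a fixed continuous lift of $x\mapsto\theta(x/m)$.

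Having defined $X_k$ and $u_k$, put
\[
X_{k+1}=\{x\in X_k : b^kx\in V\text{ and }\rho(b^kx)=\lambda_k(x)\}
\]
and
\[
t_k(x)=
\begin{cases}
(b^kx,-b^kx)+c_k&\text{if }s_k=\load,\\
g(u_k(x))&\text{otherwise.}
\end{cases}
\]
Thus $t_k\colon X_k\to\R^{2N}$ is a lift of $\psi\lambda_k$.  Let
$x\in X_{k+1}$.  By Proposition~\ref{propn:digits}(b), the point $b^{k+1}x/m$
is within $r/2$ of $C$, and $\theta(b^{k+1}x/m)$ has a unique lift
$u_{k+1}(x)$ such that
\begin{equation}
\label{eq:step}
|u_{k+1}(x)-t_k(x)|<1/8 .
\end{equation}
This lift is continuous in $x$, and the induction is complete.  Note that
$X_k$ and $u_k$ depend only on the lines before line $k$.

\begin{lemma}[Programs select saturated sets]
\label{lemma:saturated}
For any program, $F\cap\bigcap_kX_k$ is saturated in $F$.
\end{lemma}

\begin{proof}
If $x\in F$ then $b^kx\in V$ for all $k$.  So on $F\cap X_k$ there is a
continuous function $x\mapsto d(\rho(b^kx),\lambda_k(x))$.  It takes no values
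in $(0,1)$, by \textbf{Y1}, and its zero set is $F\cap X_{k+1}$.  By
induction, each $F\cap X_k$ is open and closed in $F$.
\end{proof}

\minihead{Cutting out a box}

Every line of a program introduces an error~\eqref{eq:step}.  The plateaus of
$g$ stop these errors from accumulating, so that repeated halving correctly
extracts a leading binary digit.

\begin{lemma}[Excision]
\label{lemma:excision}
Suppose that the lines before line $k$ have been chosen, and let
$Q=\prod_j[\alpha_j,\beta_j]$ be a box in $\R^N$.  Then for some $l>k$ we may
choose lines $k,\ldots,l$, of which only the last has instruction $\test$,
such that:
\begin{enumerate}
\item if $x\in X_l$ and $d(x,Q)>2b^{-k}$, then $\lambda_l(x)$ is not forbidden
\item $X_{l+1}\cap Q=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(x)\in\R^{2N}$ be the vector with coordinates
\[
w_j(x)=b^kx_j-\lfloor b^k\alpha_j\rfloor,\qquad
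w_{N+j}(x)=\lceil b^k\beta_j\rceil-b^kx_j\qquad(1\leq j\leq N).
\]
If $x\in Q$ then all of them are nonnegative.  If $d(x,Q)>2b^{-k}$ then one of
them is less than $-1$.

Choose $h\geq 1$ such that $|w|\leq 2^h-1$ on $[0,1]^N$, and put $l=k+h+1$.
Take
\[
s_k=\load,\qquad s_{k+1}=\cdots=s_{k+h}=\halve,\qquad s_l=\test .
\]
Choose $c_k$ so that $t_k=w+(2^h,\ldots,2^h)$, and put
$c_{k+1}=\cdots=c_l=0$.

Fix $x\in X_l$ and one of the $2N$ coordinates.  Suppose that $s_i=\halve$ and
that this coordinate of $u_i(x)$ lies in $[p-\frac18,\,p'+\frac18]$, where
$p\leq p'$ are integers.  By the definition of $g$ and~\eqref{eq:step}, the
same coordinate of $u_{i+1}(x)$ lies in
\[
\bigl[\lfloor p/2\rfloor-\tfrac18,\ \lfloor p'/2\rfloor+\tfrac18\bigr].
\]
We apply this $h$ times, starting at $i=k+1$.  If the coordinate of $w(x)$ is
nonnegative, we may start with $(p,p')=(2^h,2^{h+1}-1)$, and the coordinate of
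$u_l(x)$ is within $1/8$ of $1$.  If it is at most $-1$, we may start with
$(p,p')=(0,2^h-1)$, and the coordinate of $u_l(x)$ is within $1/8$ of $0$.

The second case proves~(a).  For~(b), let $x\in X_l\cap Q$.  By the first
case, and since $1/8+3\eta<1/3$, every state within $3\eta$ of $\lambda_l(x)$
is forbidden.  By Proposition~\ref{propn:digits}(a), $\lambda_l(x)$ is not a
value of $\rho$.  So $x\notin X_{l+1}$.
\end{proof}

\minihead{Threading a compactum}

Fix a compactum $K$ with $\dim K\leq n$.  A map $f\colon K\to\R^N$ is
\demph{$k$-admissible} if for each $x\in K$, the closed ball of radius
$b^{-k}/4$ about $f(x)$ lies in $X_k$.

\begin{lemma}[Threading]
\label{lemma:threading}
Let $f$ be a $k$-admissible map such that no value of $\lambda_kf$ is
forbidden, and let $A,A'\subseteq K$ be disjoint closed sets.  Then there is a
$(k+1)$-admissible map $f'$ with $|f'-f|\leq 3\eta b^{-k}$ and
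\[
|f'(x)-f'(x')|>b^{-k-1}\qquad(x\in A,\ x'\in A').
\]
\end{lemma}

\begin{proof}
The map $\lambda=\lambda_kf$ takes values in $Y_0$.  Let $\mu$ be as in
Proposition~\ref{propn:digits}(c).  Since $\pi\lambda=b^kf$, there is a unique
map $f'\colon K\to\R^N$ with $|f'-f|<3\eta b^{-k}$ and
$b^kf'\equiv\mu\pmod 1$.  The separation of $A$ from $A'$ follows from the
corresponding property of $\mu$.

Now let $x\in K$ and $|y-f'(x)|\leq b^{-k-1}/4$; we must show that
$y\in X_{k+1}$.  We have $|y-f(x)|\leq 4\eta b^{-k}$, so the segment from
$f(x)$ to $y$ lies in $X_k$.  Along this segment, $u_k$ is a continuous lift
of $z\mapsto\theta(b^kz/m)$, so by Lemma~\ref{lemma:code}(a) it stays within
$\eta$ of its initial value.  Hence $d(\lambda_ky,\lambda x)\leq 4\eta$.  On
the other hand, $d(b^ky,\mu x)\leq 1/b$, so $b^ky\in V$ and
$d(\rho(b^ky),\lambda x)<5\eta$.  The states $\lambda_k(y)$ and $\rho(b^ky)$
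lie over the same point and are less than $9\eta$ apart.  By \textbf{Y1}, they
are equal.
\end{proof}

\minihead{$F$ is universal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose pairs $(A_k,A'_k)_{k\geq 0}$ of disjoint closed subsets of $K$ such
that whenever $x\neq x'$, we have $x\in A_k$ and $x'\in A'_k$ for some $k$.
List the closed boxes with rational vertices as $Q_1,Q_2,\ldots$, each box
appearing infinitely often.

We construct a program together with $k$-admissible maps $f_k$.  Let $f_0$ be
constant at the centre of $[0,1]^N$.  Each $f_{k+1}$ will come from $f_k$ by
Lemma~\ref{lemma:threading}, using the pair $(A_k,A'_k)$.  Consequently
\begin{equation}
\label{eq:cauchy}
|f_l-f_k|\leq 6\eta b^{-k}\qquad(l\geq k).
\end{equation}

At the start of stage $i$ of the construction, we have, for some $k$, the map
$f_k$ and the lines before line $k$.  If $d(f_k(K),Q_i)>3b^{-k}$, append the
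lines $k,\ldots,l$ that Lemma~\ref{lemma:excision} provides for $Q_i$.
Otherwise, append the single line $(\load,0)$.  Then apply
Lemma~\ref{lemma:threading} once for each new line.  Its hypothesis on
forbidden states is automatic except at a $\test$ line $l$.  There,
\eqref{eq:cauchy} gives $d(f_l(K),Q_i)>2b^{-k}$, so the hypothesis holds by
Lemma~\ref{lemma:excision}(a).  This completes stage $i$.

The maps $f_k$ converge uniformly to a map $\phi$, with
$|\phi-f_k|\leq 6\eta b^{-k}$.  For $x\in A_k$ and $x'\in A'_k$,
\[
|\phi(x)-\phi(x')|>(1-12\eta)b^{-k-1}>0,
\]
so $\phi$ is an embedding.  Since $6\eta<1/4$, admissibility puts $\phi(K)$ in
the interior of every $X_k$, and in particular in $(0,1)^N$.

Next, $\phi(K)\subseteq F$.  Indeed, let $y\in\phi(K)$ and take any base $b$
expansion $y=\sum_{k\geq 1}d_kb^{-k}$.  Since $y$ is interior to $X_{k+1}$,
the point $b^ky\in\T^N$ is interior to $V$.  It also lies in the grid cube of
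$d_{k+1}$.  A grid cube meeting the interior of $V$ is one of the cubes making
up $V$, so $d_{k+1}\in D$.

Finally, let $y\notin\phi(K)$.  Some rational box $Q$ contains $y$ and is
disjoint from $\phi(K)$.  Then $d(f_k(K),Q)>3b^{-k}$ for all large $k$.  Since
$Q$ is considered at infinitely many stages, it is cut out at one of them, and
by Lemma~\ref{lemma:excision}(b), $y\notin\bigcap_kX_k$.

Thus $\phi(K)=F\cap\bigcap_kX_k$, which is saturated by
Lemma~\ref{lemma:saturated}.  This proves~(a), and shows that every continuum
of dimension at most $n$ is a component of $F$.  Conversely, covering
dimension is bounded by Hausdorff dimension~\cite[Ch.~VII]{HW}, so
\eqref{eq:dim} gives $\dim F\leq n$.  This proves~(b).
\end{proof}

\section{Finite realizability}
\label{sec:finite}

To deduce Theorem~\ref{thm:finite}, we show that fractal cubes are finitely
realizable and that finitely realizable spaces are finite-dimensional.

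First we recall what is needed from~\cite{Lei}.  A set-valued functor $X$ on a
small category $\A$ is \demph{nondegenerate} when the following conditions
hold~\cite[4.11]{Lei}.
\begin{description}
\item[ND1] If $fx=f'x'$, then there are arrows $g,g'$ and an element $z$ with
$fg=f'g'$, $gz=x$ and $g'z=x'$.
\item[ND2] If $f,f'$ are parallel and $fx=f'x$, then there are an arrow $g$
and an element $z$ with $fg=f'g$ and $gz=x$.
\end{description}
A space-valued functor is nondegenerate if, in addition, it sends arrows to
closed maps.  A \demph{finite equational system} is a finite category $\A$
with a functor $M$ from $\A^{\mathrm{op}}\times\A$ to finite sets, such that
each $M(a,-)$ is nondegenerate.  Its \demph{universal solution} is the
terminal nondegenerate space-valued functor $I$ equipped with a map
$I\to M\otimes I$; that map is then an isomorphism.  The spaces $I(a)$ so
arising are called \demph{finitely realizable}.

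We use three results.
\begin{description}
\item[L1] If $X$ is nondegenerate, $M$ is any module, and
$p\otimes x=p'\otimes x'$ in $M\otimes X$, then there are arrows $f,f'$ and an
element $z$ with $pf=p'f'$, $fz=x$ and $f'z=x'$~\cite[5.1]{Lei}.
\item[L2] In a universal solution, each $I(a)$ is compact and metrizable.
Under $I\cong M^{\otimes k}\otimes I$, the largest diameter of the sets
$p\otimes I(a')\subseteq I(a)$, for $p\in M^{\otimes k}(a',a)$, tends to $0$
as $k\to\infty$~\cite[9.4]{Lei}.
\item[L3] Let $J$ be a nondegenerate functor whose values are nonempty compact
metric spaces.  If there is an isomorphism $M\otimes J\to J$ whose components
$J(a')\to J(a)$ are all contractions, then $J$ is the universal
solution~\cite[9.7]{Lei}.
\end{description}

\begin{propn}[Equations for a fractal cube]
\label{propn:cube}
Every fractal cube $F$ is finitely realizable.
\end{propn}

\begin{proof}
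For a finite nonempty set $\sigma\subseteq\Z^N$, put
$F_\sigma=\bigcap_{z\in\sigma}(z+F)$, and call $\sigma$ a \demph{cell} if
$F_\sigma\neq\emptyset$.  Cells have diameter at most $1$, so fall into
finitely many translation classes.  The objects of $\A$ are representatives of
these classes, including $\{0\}$.  An arrow $\sigma\to\tau$ is a vector
$f\in\Z^N$ with $\sigma+f\supseteq\tau$, and composition is addition.  Put
$J(\sigma)=F_\sigma$, with arrows acting by translation.  Put
\[
M(\sigma,\tau)=\{t\in\Z^N : \sigma+t\text{ meets }bz+D\text{ for every }
z\in\tau\},
\]
with actions $f\cdot t\cdot g=bf+t+g$.  These sets are finite.  Each
$t\in M(\sigma,\tau)$ gives a contraction $F_\sigma\to F_\tau$,
$x\mapsto(x+t)/b$, and together these define a map $M\otimes J\to J$.

Both $J$ and $M(\sigma,-)$ satisfy \textbf{ND2}, since parallel arrows
agreeing on an element are equal.  For \textbf{ND1}, take arrows
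$f\colon\tau\to\upsilon$ and $f'\colon\tau'\to\upsilon$ and elements with the
same image.  Put $\kappa=(\tau+f)\cup(\tau'+f')$.  In the case of $J$, the
common image lies in $F_\kappa$.  In the case of $M(\sigma,-)$, it is a vector
$t$ such that $\sigma+t$ meets $bz+D$ for every $z\in\kappa$.  Either way
$\kappa$ is a cell, say $\kappa=\kappa_0+a$ with $\kappa_0\in\A$.  The arrows
$a-f\colon\kappa_0\to\tau$ and $a-f'\colon\kappa_0\to\tau'$, with the
appropriate translate of the common image, give what is required.

It remains to prove that $(M\otimes J)(\tau)\to F_\tau$ is bijective; by
compactness it is then a homeomorphism.  Given $y\in F_\tau$, write the cell
$\{z:by\in z+F\}$ as $\sigma_0+t_0$ with $\sigma_0\in\A$.  Since $bF=D+F$, we
have $t_0\in M(\sigma_0,\tau)$, and $y$ is the image of
$t_0\otimes(by-t_0)$.  If $y$ is also the image of $t\otimes x$, with
$x\in F_\sigma$, then $\sigma+t\subseteq\sigma_0+t_0$.  So $t_0-t$ is an arrow
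$\sigma_0\to\sigma$, and it exhibits the equality
$t\otimes x=t_0\otimes(by-t_0)$.

By \textbf{L3}, $J$ is the universal solution; and $J(\{0\})=F$.
\end{proof}

\begin{propn}[Dimension bound]
\label{propn:findim}
Let $I$ be the universal solution of a finite equational system $(\A,M)$, and
suppose that $\A$ has $L$ arrows.  Then $\dim I(a)<L$ for each $a$.
\end{propn}

\begin{proof}
Let $\delta>0$.  By \textbf{L2}, choose $k$ so that the finitely many compact
sets $T_p=p\otimes I(a')$, for $p\in M^{\otimes k}(a',a)$, have diameter less
than $\delta$.  They cover $I(a)$.  By \textbf{L1}, if $x\in T_p\cap T_{p'}$
then $x\in T_{pf}\subseteq T_p\cap T_{p'}$ for some arrow $f$.  It follows
that among these sets there is a least one containing $x$, say $T(x)$, and
that whenever $x\in T_p$, we have $T(x)=T_{pf}$ for some $f$.

Define the \demph{rank} of $x$ to be the number of distinct sets $T(x')$
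contained in $T(x)$.  By what we have just shown, it lies between $1$ and $L$.
Partition $I(a)$ into classes according to the value of $T(x)$.  If $x'$ is in
the closure of the class of $x$ then $T(x')\subseteq T(x)$, so $x'$ either is
in that class or has smaller rank.  Hence the classes of any one rank are
mutually separated.  Being finitely many subsets of a metric space, they have
pairwise disjoint open neighbourhoods, which may be taken of diameter less
than $\delta$.  This gives an open cover of mesh less than $\delta$ in which
each point belongs to at most $L$ sets.
\end{proof}

Theorem~\ref{thm:finite} follows from these two propositions and
Theorem~\ref{thm:main}.

\section{Hyperbolic sets}
\label{sec:hyperbolic}

Let $F$ be the fractal cube of~\S\ref{sec:construction}.  Multiplication by
$b$ preserves the image of $F$ in $\T^N$, but this invariant set need not be
locally maximal, since magnifying a point forgets which of the neighbouring
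cubes were present.  We prove Theorem~\ref{thm:hyperbolic} by remembering
them.

\minihead{The space of magnifications}

A \demph{pattern} is a nonempty subset $P$ of a coset of $\Z^N$ in $\R^N$.
Two patterns are close if, after a small translation, they agree on a large
\demph{window} $[-R,R]^N$.  In this topology the patterns meeting $[-1,0]^N$
form a compactum $\mathcal{P}$.

Put $P^+=bP+D$, so that $P^++F=b(P+F)$.  Write $D_j$ for the result of
applying this operation $j$ times to $\{0\}$.  A pattern is \demph{legal} if
on each window it agrees with some $D_j+t$ such that $t+[0,b^j)^N$ contains
that window.  Legality is preserved by translations, by limits, and by
$P\mapsto P^+$.

Let $\Omega$ be the space of sequences $P=(P_k)_{k\in\Z}$ of legal patterns
with $P_{k+1}=P_k^+$ and $0\in P_0+F$.  The last condition holds for one index
if and only if it holds for all.  So $\Omega$ is a closed subset of
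$\mathcal{P}^\Z$, and the shift $(\sigma P)_k=P_{k+1}$ is a homeomorphism of
it.  For $v\in\R^N$, write $P+v=(P_k+b^kv)_k$.

The space $\Omega$ is nonempty.  For since $F$ meets the open unit cube, that
cube contains $(a+[0,1]^N)/b^j$ for some $j\geq 1$ and $a\in D_j$.  Put
$x_0=a/(b^j-1)\in F$.  The patterns $D_{ij}-b^{ij}x_0$ increase with $i$, and
their union is a legal pattern defining a periodic point of $\Omega$.

\begin{lemma}[Components of $\Omega$]
\label{lemma:omega}
The components of $\Omega$ are, up to homeomorphism, exactly the continua of
dimension at most $n$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{P\in\Omega:-x_0\in P_0\}$.  As $P$ ranges over $\Sigma$, each
$P_k$ ranges over subsets of a fixed discrete set, so the compactum $\Sigma$
is totally disconnected.  There is a surjective map
\[
\gamma\colon F\times\Sigma\to\Omega,\qquad \gamma(x,P)=P+x_0-x .
\]
The value $\gamma(x,P)$ determines $x$ modulo $\Z^N$, and together with $x$ it
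determines $P$.  So $\gamma$ embeds $F'\times\Sigma$ for each closed
$F'\subseteq F$ of diameter less than $1$.  The sum and product theorems for
dimension give $\dim\Omega\leq n$.

Moreover, if $x$ is in the open cube then $(x,P)$ is the only preimage of
$\gamma(x,P)$.  Hence $\gamma(F'\times\Sigma')$ is open and closed whenever
$F'\subseteq F$ and $\Sigma'\subseteq\Sigma$ are, provided that $F'$ lies in
the open cube.  So if $K$ is a saturated subset of $F$ lying in the open cube,
then $\gamma(K\times\{P\})$ is a saturated copy of $K$ in $\Omega$.  Now apply
Theorem~\ref{thm:main}(a).
\end{proof}

\begin{lemma}[Dynamics of $\Omega$]
\label{lemma:dynamics}
The shift on $\Omega$ is topologically mixing.  Moreover, for each $\delta>0$
and all sufficiently close $P,Q\in\Omega$, some point of $\Omega$ has its
forward orbit within $\delta$ of that of $P$ and its backward orbit within
$\delta$ of that of $Q$.
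\end{lemma}

\begin{proof}
Let $P,Q\in\Omega$.  Fix a large $l$ and a large window, on which $Q_{-l}$
agrees with $D_j+t$ as in the definition of legality.  The pattern $P_k$ is
the union of the blocks $b^jz+D_j$ for $z\in P_{k-j}$.  These lie in disjoint
half-open cubes, and one of them has $|z|\leq 1$.  So there is a vector $v$
with $|v|\leq b^{-k}(b^j+|t|)$ such that $(P+v)_k$ agrees with $Q_{-l}$ on the
window.  Then $P+v\in\Omega$ and $\sigma^{k+l}(P+v)$ is close to $Q$.  For all
large $k$, the point $P+v$ is close to $P$.  This proves mixing.

Now suppose that $P$ and $Q$ are close.  Then for a large $l$ and a small $v$,
the patterns $P_{-l}$ and $(Q+v)_{-l}$ agree on a large window.  So
$Q+v\in\Omega$, and $(Q+v)_k$ agrees with $P_k$ on that window for all
$k\geq -l$.  For $k\leq 0$ we have $\sigma^k(Q+v)=\sigma^kQ+b^kv$.  Thus $Q+v$
is the point required.
\end{proof}

\minihead{A smooth model}

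\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
We embed $\Omega$ in a manifold and extend the shift to a neighbourhood.

Say that $P,Q\in\mathcal{P}$ \demph{match} if $P$ agrees with $Q+v$ on
$[-4,4]^N$ for some $v$ with $|v|<1/4$.  Any pair agreeing on $(-6,6)^N$ is
interior to the set of matching pairs.  Any other pair is distinguished by a
function $P\mapsto\sum_{z\in P}h(z)$, with $h$ smooth and supported in
$(-6,6)^N$.  By compactness, there are finitely many such functions, forming a
map $E$ from patterns to some $\R^q$, and a number $\kappa>0$, such that
$P,Q\in\mathcal{P}$ match whenever $|E(P)-E(Q)|<\kappa$.

Write $x(P)\in\T^N$ for the coset containing a pattern $P$.  Define
\[
G\bigl(x(P)+v,\,y\bigr)=E\bigl((P+v)^+\bigr)
\qquad\bigl(P\in\mathcal{P},\ |v|<\tfrac14,\ |y-E(P)|<\tfrac\kappa2\bigr).
\]
This is well-defined on an open subset of $\T^N\times\R^q$.  Indeed, if
$(P,v)$ and $(Q,v')$ represent the same argument then $P$ and $Q$ match, so
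$P+v$ and $Q+v'$ agree on $[-3,3]^N$; and the right-hand side depends only on
that window.  The map $G$ is smooth and locally independent of $y$.

Choose a smooth embedding $\iota\colon\T^N\to\R^{2N}$ and a small $\nu>0$.  On
an open subset of $\T^N\times\R^q\times\R^{2N+q}$, define
\[
f(x,y,w)=\bigl(bx,\ G(x,y)+\nu y,\ (\iota(x),y)+\nu w\bigr).
\]
For $P\in\Omega$, put $H(P)=(x(P_0),y(P),w(P))$, where
\[
y(P)=\sum_{k\geq 0}\nu^kE(P_{-k}),\qquad
w(P)=\sum_{k\geq 1}\nu^{k-1}\bigl(\iota(x(P_{-k})),\,y(\sigma^{-k}P)\bigr).
\]
These functions are continuous, and bounded uniformly in $\nu\leq 1/2$.  For
small $\nu$ we have $|y(P)-E(P_0)|<\kappa/4$.  Then $G(x(P_0),y(P))=E(P_1)$,
and so $fH=H\sigma$.

For small $\nu$, the map $f$ is injective on $H(\Omega)$.  For suppose that
two points have the same image.  The third coordinate of $f$ shows that their
$x$- and $y$-coordinates differ by $O(\nu)$.  The first then shows that their
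$x$-coordinates are equal.  So the values of $G$ at the two points are equal,
and it follows that the $y$-coordinates, and then the $w$-coordinates, are
equal.

Hence $H$ is injective.  For if $H(P)=H(Q)$ then
$H(\sigma^{-k}P)=H(\sigma^{-k}Q)$ for all $k\geq 0$.  So $P_{-k}$ and $Q_{-k}$
match and lie in the same coset, and therefore agree on $[-4,4]^N$.
Magnifying and letting $k\to\infty$ gives $P=Q$.

The derivative of $f$ is block triangular, with scalar diagonal blocks $b$,
$\nu$ and $\nu$.  Thus $f$ is a local diffeomorphism injective on the compact
invariant set $H(\Omega)$, so restricts to a diffeomorphism from a
neighbourhood of it onto an open set.  The $(y,w)$-directions form an
invariant subbundle on which the derivative is a constant matrix of spectral
radius $\nu$, and the quotient bundle is expanded by the factor $b$.  Hence
$H(\Omega)$ is hyperbolic.  By Lemma~\ref{lemma:dynamics}, it is mixing and
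has local product structure, and a hyperbolic set with local product structure
is locally maximal~\cite[\S18.4]{KH}.  Its components are given by
Lemma~\ref{lemma:omega}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~E. Anderson, I.~F. Putnam, Topological invariants for
substitution tilings and their associated $C^*$-algebras, \emph{Ergodic Theory
Dynam. Systems} 18 (1998), 509--537.

\bibitem{Bandt} C. Bandt, Elementary fractal geometry. 4. Automata-generated
topological spaces, \emph{Commun. Math.} 33 (2025); arXiv:2312.01486.

\bibitem{CKLY} G. Conner, C. Kent, J. Luo, Y. Yang, A classification of
fractal squares, arXiv:2601.02696.

\bibitem{DT} D. Drozdov, A. Tetenov, On the connected components of fractal
cubes, arXiv:2002.02920.

\bibitem{DRS} B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and
their applications, \emph{J. Comput. System Sci.} 78 (2012), 731--764.

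\bibitem{Eng} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite},
Heldermann, 1995.

\bibitem{Hata} M. Hata, On the structure of self-similar sets, \emph{Japan J.
Appl. Math.} 2 (1985), 381--414.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{Hut} J.~E. Hutchinson, Fractals and self-similarity, \emph{Indiana
Univ. Math. J.} 30 (1981), 713--747.

\bibitem{Jones} L. Jones, Locally strange hyperbolic sets, \emph{Trans. Amer.
Math. Soc.} 275 (1983), 153--162.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory
of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KS} J. Kopra, V. Salo, Sofically presented dynamical systems,
arXiv:2105.06767.

\bibitem{Lei} T. Leinster, A general theory of self-similarity, \emph{Adv.
Math.} 226 (2011), 2935--3017; arXiv:1010.4474.

\bibitem{LR} J. Luo, H. Rao, A survey on the topology of fractal squares,
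arXiv:2505.00309.

\bibitem{LRX} J. Luo, H. Rao, Y. Xiong, Every component of a fractal square is
a Peano continuum, \emph{Topology Appl.} 322 (2022), 108271; arXiv:1803.09101.

\bibitem{Rempe} L. Rempe, Arc-like continua, Julia sets of entire functions,
and Eremenko's Conjecture, arXiv:1610.06278.

\bibitem{RS} C.~P. Rourke, B.~J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Wil} R.~F. Williams, Expanding attractors, \emph{Publ. Math. IH\'ES}
43 (1974), 169--203.

\bibitem{Xiao} J.-C. Xiao, A self-similar set with non-locally connected
components, arXiv:2403.19999.

\end{thebibliography}

\end{document}
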